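\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\begin{trivlist}
  \item[\hskip\labelsep{\em\indent Proof.}]}{\hfill{\em QED}\end{trivlist}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dj}{}\renewcommand{\dj}{\mathrm{DJ}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\EQP}{\mathbf{EQP}}
\newcommand{\ZQP}{\mathbf{ZQP}}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{\bf Zero-error quantum subroutine problem and the hierarchy over ZQP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, in the black-box model, which functions can serve as
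subroutines of zero-error quantum algorithms. Nishimura and Ozawa showed that an
exact subroutine can always be substituted for an oracle, and Buhrman and de Wolf
found one zero-error subroutine that cannot. We prove that exactness is necessary.
If zero-error algorithms can use a function $g$ at a cost of $T$ queries per call,
by any method, then $g$ has an exact quantum algorithm with $O(T^3)$ queries.
This holds for every promise problem, with a Boolean or a unitary oracle.
It suffices that the Deutsch--Jozsa algorithm can use $g$, and under this
hypothesis the exponent $3$ is optimal. We also show that zero-error composition
fails by a polynomial factor even for total functions. Finally, we construct an
oracle relative to which the hierarchy $\ZQP,\ZQP^{\ZQP},\ldots$ is infinite and
does not contain $\RP$.
\end{abstract}

\section{Introduction}

An oracle is an idealized subroutine, and a subroutine theorem says that the
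idealization is harmless when the oracle is itself efficiently computable.
For quantum computers such a theorem needs care, since a subroutine must preserve
the interference of the computation paths that call it. Bennett, Bernstein,
Brassard, and Vazirani \cite{BBBV97} proved a subroutine theorem for bounded-error
machines, and Aharonov, Kitaev, and Nisan \cite{AKN98} proved one for circuits
calling probabilistic functions. Nishimura and Ozawa \cite{NO01} treated quantum
Turing machines (QTMs) with unitary oracles, in which query states and non-query
states superpose. They showed that an exactly computable oracle can be removed
without any error and with polynomial slowdown. The cost of bounded-error
substitution was later reduced by Jeffery \cite{Jef22} and by Belovs, Jeffery,
and Yolcu \cite{BJY24}. For total functions, the query cost of exact substitution
was recently reduced by Pednekar and Podder \cite{PP26} and by Chiruvella, Kayal,
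Mittal, Paraashar, and Saurabh \cite{CKMPS26}.

Zero-error algorithms, which may give up but never answer wrongly, behave
differently. A zero-error subroutine theorem is also asserted in \cite{NO01}, but
the substitution proposed there does not work in general. The amplitude with which
the subroutine succeeds depends on the query string, and this can spoil an exact
cancellation in the calling algorithm. Indeed, Buhrman and de Wolf \cite{BW03}
gave a promise problem with a constant-query zero-error algorithm whose
composition with the Deutsch--Jozsa problem \cite{DJ92} has no efficient
zero-error algorithm (see also the survey \cite{Jef25}). On the positive side,
quantum algorithms that find certificates compose with each other, as shown by
Al-Dhalaan and Ben-David \cite{AB26}. This leaves the following question.
Which functions can be used as subroutines by every zero-error algorithm?
We call it the {\em zero-error subroutine problem}.

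We will solve this problem for query algorithms, turning the sufficient condition
of Nishimura and Ozawa into a necessary and sufficient one. Let $Q_E$ and $Q_0$
denote exact and zero-error quantum query complexity, and let $\dj_n$ be the
Deutsch--Jozsa problem on $n$ bits. For every nonconstant $g$ we show that
\begin{equation}\label{eq:main}
\tfrac18\min\{n,Q_E(g)\}^{1/3}\ \le\ Q_0(\dj_n\circ g)\ \le\ 2Q_E(g),
\end{equation}
and that the exponent $1/3$ cannot be increased. The upper bound is ordinary
substitution; the lower bound is the new part. For total Boolean functions,
$Q_E=O(Q_0^3)$ is known from the work of Midrij\=anis \cite{Mid05}. For promise
problems, which govern relativized computation, $Q_E$ is not bounded by any
function of $Q_0$. The argument of \cite{BW03} gives a linear lower bound for one
particular $g$ by examining monomials. To treat all $g$, we instead take a dual
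witness for the hardness of computing $g$ exactly, and use it as a direction in
which to extrapolate the acceptance probability of an algorithm for
$\dj_n\circ g$. We also show that the failure of composition is not caused by
promises: there are total functions with
$Q_0(f\circ g)\ge(Q_0(f)Q_0(g))^{9/8-o(1)}$.

Following \cite{NO01}, call a class $\mathcal C$ {\em robust} if
$\mathcal C^{\mathcal C}=\mathcal C$. The classes $\EQP$ and $\BQP$ are robust
\cite{BBBV97,NO01}. The robustness of $\ZQP$, also asserted in \cite{NO01}, fails
relative to an oracle \cite{BW03}. That result separates the first two classes of
the sequence $\ZQP,\ZQP^{\ZQP},\ldots$, and we know of no earlier separation of
the higher ones. We separate all of them by a single oracle. Our results concern
queries and oracles; we do not decide whether the unrelativized class $\ZQP$ is
robust.

The paper proceeds as follows. Section 2 fixes the model and collects standard
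facts. Section 3 proves Eq.\ (\ref{eq:main}), its optimality, and the result on
total functions. Section 4 restates Eq.\ (\ref{eq:main}) for oracle QTMs and
constructs the oracle for the infinite hierarchy.

\section{Preliminaries}

An {\em oracle family} is a finite set $X$ together with distinct unitary
operators $O_x$, $x\in X$, on one finite dimensional space. A {\em query} to $x$
is an application of
\[
R_x=I\oplus O_x\oplus O_x^\dagger ,
\]
and we denote by $\cK$ the space on which $R_x$ acts. The first summand
represents the non-query states. The product $X\times Y$ of two families has the
operators $O_x\oplus O_y$, so that $R_{(x,y)}=R_x\oplus R_y$ after a fixed
reordering of coordinates. A {\em $T$-query algorithm} produces the state
\[
\ket{\phi_x}=V_T(R_x\otimes I)V_{T-1}\cdots V_1(R_x\otimes I)V_0\ket0
\in\cK\otimes\cW
\]
and then measures it. Here the workspace $\cW$ is finite dimensional, and the
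unitary operators $V_j$ and the projective measurement do not depend on $x$.
Any direct sum of copies of the summands of $R_x$ is the restriction of
$R_x\otimes I$ to a fixed subspace, and so costs one query. In particular,
queries can be controlled, skipped, or inverted.

A {\em problem} is a function $g:X\to\{0,1\}$. An algorithm for $g$ is {\em exact}
if it outputs $g(x)$ with probability $1$. It has {\em zero error} if it outputs
$g(x)$ with probability at least $1/2$ and otherwise outputs ``?''. The least
numbers of queries of such algorithms are $Q_E(g)$ and $Q_0(g)$. If
$X\subseteq\{0,1\}^N$ and $O_x\ket i=(-1)^{x_i}\ket i$, we obtain the usual query
model and call $g$ a {\em Boolean function}. It is {\em total} if $X=\{0,1\}^N$.
We write $|x|$ for the Hamming weight of $x$.

For a Boolean function $f$ on $n$ bits, $f\circ g$ is the problem
$f(g(x_1),\ldots,g(x_n))$, defined on those tuples in $X^n$ for which
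$(g(x_1),\ldots,g(x_n))$ is in the domain of $f$. For even $n$, the function
$\dj_n$ is $1$ on $0^n$, is $0$ on the {\em balanced} strings, which have weight
$n/2$, and is undefined elsewhere. It has an exact one-query algorithm.

An {\em amplitude} of a $T$-query algorithm is a function
$x\mapsto\langle u|\phi_x\rangle$ with a fixed vector $u$ of norm at most $1$.
We denote by $\cA_T(X)$, or $\cA_T$, the set of all such functions on $X$.
The next two lemmas are standard.

\begin{Lemma}\label{le:amp}
{\rm (a)} The set $\cA_T$ is convex, contains the constant $1$, and is closed
under multiplication by scalars of modulus at most $1$. Moreover,
$\cA_S\cdot\cA_T\subseteq\cA_{S+T}$.

{\rm (b)} The acceptance probability of a $T$-query algorithm is in $\cA_{2T}$.

{\rm (c)} If $a\in\cA_T$, some $T$-query algorithm accepts with probability
$|a(x)|^2$.

{\rm (d)} If $g$ is a problem, $\kappa\ge1$, and $g/\kappa\in\cA_T$, then
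$Q_E(g)\le(\pi\kappa/2+2)T$.
\end{Lemma}

\begin{Proof}
(a) For convex combinations take the direct sum of the workspaces, for products
take the tensor product of the algorithms, and for scalars rescale $u$.
(b) A projection $\Pi$ is the average of the unitary operators $I$ and $2\Pi-I$.
Run the algorithm, apply one of these, run the algorithm backwards, and use (a).
(c) Extend $u$ to a unit vector in a larger workspace and project on it.
(d) Let $r$ be the least odd integer with $r\ge\pi\kappa/2$, and let
$\theta=\pi/(2r)$. Since $\sin\theta\le1/\kappa$, some $T$-query algorithm accepts
with probability $g(x)\sin^2\theta$. Amplitude amplification \cite{BHMT02} with
$r$ runs of this algorithm or its inverse gives the probability
$g(x)\sin^2(r\theta)=g(x)$.
\end{Proof}

For Boolean oracles, a $T$-query algorithm can be run on every string. Its
amplitudes are multilinear polynomials of degree at most $T$, and its output
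probabilities have degree at most $2T$ \cite{BBCMW01}. Similarly, every function
in $\cA_T(X^n)$ is a sum of functions depending on at most $T$ of the $n$
coordinates. If $p$ is a univariate polynomial of degree at most $d$ with
$|p|\le1$ on $[-1,1]$, then on that interval $|p'(s)|\le d^2$ (Markov's
inequality) and $|p'(s)|\sqrt{1-s^2}\le d$ (Bernstein's inequality). Both hold
for complex coefficients. Part (c) below is due to Ehlich and Zeller and to
Rivlin and Cheney (see \cite{NS94}).

\begin{Lemma}\label{le:poly}
Let $p$ be a complex polynomial of total degree at most $d$, where $d\ge1$.

{\rm (a)} If $p$ vanishes at all nonnegative integer points with coordinate sum
at most $d$, then $p=0$.

{\rm (b)} If $p$ is multilinear and nonzero, it is nonzero at some Boolean point
with at most $\deg p$ zeros.

{\rm (c)} If $p$ is univariate and $|p(j)|\le\beta$ for $j=0,1,\ldots,L$, where
$L\ge2d^2$, then $|p|\le2\beta$ and $|p'|\le4d^2\beta/L$ on $[0,L]$.
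\end{Lemma}

\begin{Proof}
(a) Expand $p(\nu)$ in the basis $\prod_i\binom{\nu_i}{r_i}$, and evaluate at a
minimal $r$ with nonzero coefficient. (b) Expand $p$ in the basis
$\prod_{i\in S}(1-x_i)$, take a minimal $S$ with nonzero coefficient, and evaluate
at the point whose set of zeros is $S$. (c) Let $\mu$ be the maximum of $|p|$ on
$[0,L]$. Markov's inequality gives $|p'|\le2d^2\mu/L\le\mu$. Every point is within
$1/2$ of an integer, so $\mu\le\beta+\mu/2$.
\end{Proof}

\section{Solution of the zero-error subroutine problem}

By Lemma \ref{le:amp} (d), to compute $g$ exactly it suffices to realize a known,
not too small multiple of $g$ as an amplitude. The exact algorithms of
\cite{PP26,CKMPS26} also end with this step. We shall obtain the amplitude by
duality. For $\psi:X\to\C$, put $\langle\psi,a\rangle=\sum_x\psi(x)a(x)$ and
\[
\|\psi\|_T=\sup_{a\in\cA_T(X)}|\langle\psi,a\rangle|
=\sup\Big\|\sum_x\psi(x)\ket{\phi_x}\Big\|,
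\]
where the last supremum is over all $T$-query algorithms.

The first lemma combines the semidefinite description of query algorithms due to
Barnum, Saks, and Szegedy \cite{BSS03} with the familiar method of tensoring dual
solutions, used for example in \cite{CSUU08}.

\begin{Lemma}[product lemma]\label{le:prod}
For $\psi:X\to\C$ and $\psi':Y\to\C$ we have
$\|\psi\otimes\psi'\|_T\le\|\psi\|_T\|\psi'\|_T$.
\end{Lemma}

\begin{Proof}
In $\C^X$ let $\ket{\mathbf1}=\sum_x\ket x$ and
$\ket{\bar\psi}=\sum_x\overline{\psi(x)}\ket x$, and let
$R=\sum_x\ket x\bra x\otimes R_x$. Given an algorithm, let $\ket{\phi_x^j}$ be its
state just after $V_j$. Let $\rho_j$ be the reduced operator of
$\sum_x\ket x\ket{\phi_x^j}$ on $\C^X\otimes\cK$. Then $\rho_j\succeq0$ and
\[
\tr_{\cK}\rho_0=\ket{\mathbf1}\bra{\mathbf1},\qquad
\tr_{\cK}\rho_{j+1}=\tr_{\cK}(R\rho_jR^\dagger)\quad(0\le j<T).
\]
Conversely, every positive semidefinite solution of these equations comes from an
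algorithm. Indeed, purify each $\rho_j$ in $\C^X\otimes\cK\otimes\cW$, and recall
that two vectors with the same reduced operator on $\C^X$ differ by a unitary
operator on $\cK\otimes\cW$. Hence $\|\psi\|_T^2$ is the maximum of
$\bra{\bar\psi}\tr_{\cK}\rho_T\ket{\bar\psi}$ over all solutions.

The dual program minimizes $\bra{\mathbf1}\Gamma_0\ket{\mathbf1}$ over Hermitian
operators $\Gamma_0,\ldots,\Gamma_T$ on $\C^X$ such that
\begin{equation}\label{eq:dual}
\Gamma_j\otimes I\succeq R^\dagger(\Gamma_{j+1}\otimes I)R\quad(0\le j<T),
\qquad\Gamma_T\succeq\ket{\bar\psi}\bra{\bar\psi}.
\end{equation}
Large, strictly decreasing multiples of the identity satisfy these constraints
strictly. By Slater's theorem, the infimum of the dual is therefore
$\|\psi\|_T^2$. Restricting Eq.\ (\ref{eq:dual}) to the non-query summand of
$\cK$ shows that $\Gamma_j\succeq\Gamma_{j+1}\succeq0$.

Now let $(\Gamma_j)$ and $(\Gamma'_j)$ be dual solutions for $\psi$ and $\psi'$.
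We claim that $(\Gamma_j\otimes\Gamma'_j)$ is a dual solution for
$\psi\otimes\psi'$. The last constraint is clear. Since
$R_{(x,y)}=R_x\oplus R_y$, each other constraint splits into two summands.
The first is
\[
(\Gamma_j\otimes I)\otimes\Gamma'_j\ \succeq\
\big(R^\dagger(\Gamma_{j+1}\otimes I)R\big)\otimes\Gamma'_{j+1}.
\]
This holds because each factor on the right is positive semidefinite and is
dominated by the corresponding factor on the left. The second summand is
symmetric. The objective values multiply, and taking infima proves the lemma.
\end{Proof}

Next we symmetrize algorithms on $X^n$. Fix $o\in X$ and put
$Y=X\setminus\{o\}$. Let $e_y$, $y\in Y$, be the standard basis of $\C^Y$, and let
$e_o=0$. The {\em type} of $(x_1,\ldots,x_n)$ is $e_{x_1}+\cdots+e_{x_n}$. Thus
the types are the nonnegative integer vectors with coordinate sum at most $n$.

\begin{Lemma}\label{le:type}
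Let $P\in\cA_d(X^n)$ with $d\le n$. There is a polynomial $F$ on $\C^Y$ of degree
at most $d$ with the following properties.

{\rm (a)} For each type $\nu$, the value $F(\nu)$ is the average of $P$ over the
tuples of type $\nu$.

{\rm (b)} If $s_1,\ldots,s_k$ are nonnegative integers with sum at most $n$, then
$(x_1,\ldots,x_k)\mapsto F(s_1e_{x_1}+\cdots+s_ke_{x_k})$ is in $\cA_d(X^k)$.
\end{Lemma}

\begin{Proof}
The function $P$ is a linear combination of indicator functions, each prescribing
the entries in some $r\le d$ positions. If such an indicator prescribes the entry
$x$ in $r_x$ positions, its average over type $\nu$ is
$\prod_{x\in X}(\nu_x)_{r_x}/(n)_r$. Here $(m)_r$ is the falling factorial and
$\nu_o=n-\sum_{y\in Y}\nu_y$. This is a polynomial of degree at most $r$, which
proves (a).

For (b), form the $n$-tuple consisting of $s_j$ copies of each $x_j$, followed by
copies of $o$. The function in (b) is the average of $P$ over all $n!$
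permutations of this tuple. For a fixed permutation, a query to the tuple is a
direct sum of copies of $R_{x_1},\ldots,R_{x_k}$ and of the fixed operator $R_o$.
It therefore costs one query to $(x_1,\ldots,x_k)$. So each term of the average
is in $\cA_d(X^k)$, and this set is convex.
\end{Proof}

The following lemma is the main step. The point is that the $k$-th derivative of
$F$ involves only $k$ independent inputs, however large $n$ is.

\begin{Lemma}[extrapolation lemma]\label{le:extra}
Let $g:X\to\{0,1\}$ be nonconstant, let $d\ge1$, and let $n\ge2d^3$ be even.
Suppose that $P\in\cA_d(X^n)$ satisfies $P\ge1/2$ wherever $\dj_n\circ g=1$, and
$P=0$ wherever $\dj_n\circ g=0$. Then $g/(34d^2)\in\cA_d(X)$.
\end{Lemma}

\begin{Proof}
Choose $o$ with $g(o)=0$, and take $F$ from Lemma \ref{le:type}. Then
$F(0)=P(o,\ldots,o)\ge1/2$.

First, we show that $F$ vanishes on the whole complex hyperplane
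\[
Z=\Big\{\nu\in\C^Y\ \Big|\ \sum_{y\in Y}g(y)\nu_y=n/2\Big\}.
\]
Fix $y_1$ with $g(y_1)=1$, and parametrize $Z$ by the coordinates other than
$\nu_{y_1}$. Suppose that these are nonnegative integers with sum at most $d$.
Since $d\le n/2$, the coordinate $\nu_{y_1}$ is then a nonnegative integer and
$\sum_y\nu_y\le n/2+d\le n$. So $\nu$ is a type, and every tuple of this type has
exactly $n/2$ entries in $g^{-1}(1)$. Hence $F(\nu)=0$. By Lemma \ref{le:poly}
(a), $F$ vanishes on $Z$.

Next, let $\psi:X\to\C$ satisfy $\langle\psi,g\rangle=1$. Put
$\varepsilon=\|\psi\|_d$ and $v=\sum_x\psi(x)e_x$. Then $(n/2)v\in Z$, and
Taylor's formula gives
\begin{equation}\label{eq:taylor}
0=F(0)+\sum_{k=1}^d\frac{(n/2)^k}{k!}\,D^kF(0)[v,\ldots,v],
\end{equation}
where $D^kF(0)$ is the $k$-th derivative, regarded as a $k$-linear form.
To bound the $k$-th term, consider the polynomial
\[
\Phi(s_1,\ldots,s_k)=\sum_{x_1,\ldots,x_k\in X}\psi(x_1)\cdots\psi(x_k)\,
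F(s_1e_{x_1}+\cdots+s_ke_{x_k}).
\]
By the chain rule and multilinearity,
$\partial_1\cdots\partial_k\Phi(0)=D^kF(0)[v,\ldots,v]$.
Let $L=\lfloor n/k\rfloor$, so that $L\ge2d^2$ and $L\ge n/(2k)$. By Lemma
\ref{le:type} (b) and the product lemma,
\[
|\Phi(s)|\le\|\psi^{\otimes k}\|_d\le\varepsilon^k
\qquad\text{for all }s\in\{0,\ldots,L\}^k.
\]
The degree of $\Phi$ is at most $d$. Applying Lemma \ref{le:poly} (c) to its $k$
variables one after another, we obtain
\[
|\partial_1\cdots\partial_k\Phi(0)|\le(4d^2\varepsilon/L)^k
\le(8kd^2\varepsilon/n)^k .
\]
Since $k^k/k!\le\mathrm e^k$, the $k$-th term in Eq.\ (\ref{eq:taylor}) has
modulus at most $(4\mathrm ed^2\varepsilon)^k$. If
$4\mathrm ed^2\varepsilon\le1/3$, these moduli sum to less than $1/2$, which
contradicts $F(0)\ge1/2$. Thus $\varepsilon>1/(12\mathrm ed^2)>1/(33d^2)$.

By scaling, $|\langle\psi,g\rangle|\le33d^2\|\psi\|_d$ for every $\psi$. The
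separation theorem for convex sets now shows that $g/(33d^2)$ is in the closure
of $\cA_d$. By Lemma \ref{le:amp} (a), $0$ is in the relative interior of the
convex set $\cA_d$. Therefore $g/(34d^2)$ is in $\cA_d$ itself.
\end{Proof}

We define the {\em zero-error slowdown} of a problem $g$ by
\[
S(g)=\sup_f\frac{Q_0(f\circ g)}{Q_0(f)},
\]
where $f$ ranges over the nonconstant Boolean functions. This definition puts no
restriction on how an algorithm for $f\circ g$ is obtained. The next theorem
solves the zero-error subroutine problem.

\begin{Theorem}\label{th:main}
For every nonconstant problem $g$ and every even $n\ge2$,
\[
Q_0(\dj_n\circ g)\ge\tfrac18\min\{n,Q_E(g)\}^{1/3}.
\]
Moreover, $\frac18Q_E(g)^{1/3}\le S(g)\le2Q_E(g)$.
\end{Theorem}

\begin{Proof}
Let $T=Q_0(\dj_n\circ g)\ge1$ and $d=2T$. If $n<2d^3=16T^3$, the first inequality
holds. Otherwise, the probability of the output $1$ is in $\cA_d(X^n)$ and
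satisfies the hypothesis of Lemma \ref{le:extra}. By Lemma \ref{le:amp} (d),
\[
Q_E(g)\le(17\pi d^2+2)d\le54d^3=432T^3\le(8T)^3 .
\]
The lower bound on $S(g)$ follows by taking $n$ large, since $Q_0(\dj_n)=1$.
For the upper bound, replace each query of an algorithm for $f$ by an exact
computation of $g$, a phase flip, and the reverse computation.
\end{Proof}

{\em Remark.} The proof uses only one-sided error. It bounds the number of
queries of the exact algorithm, but not the number of its other gates.

The cube in Theorem \ref{th:main} is the product of a factor $T^2$ from Markov's
inequality and a factor $T$ from the length of the algorithm. We now show that
both losses can occur at once.

\begin{Theorem}\label{th:tight}
For every odd $t$ there is a Boolean function $g$ on $O(t^{10})$ bits such that
$Q_E(g)\ge t^3/2$, while $Q_0(\dj_n\circ g)=O(t)$ uniformly in $n$.
\end{Theorem}

\begin{Proof}
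Let $M=8t^5$. An input consists of strings $a\in\{0,1\}^{3M^2}$,
$w\in\{0,1\}^M$, and $y_1,\ldots,y_M\in\{0,1\}^t$. Put
\[
\alpha=\frac{|a|}{3M^2},\qquad\omega=\frac{|w|}M,\qquad
\gamma=\frac1M\sum_{l=1}^M(-1)^{|y_l|}.
\]
For $b\in\{0,1\}$, we define $g=b$ on the inputs satisfying
\begin{equation}\label{eq:promise}
\omega\le\frac1{4t^2}\qquad\text{and}\qquad\alpha+t^2\omega\gamma=\frac{1+b}3 .
\end{equation}
There are $2t^3+1$ allowed values of $\omega$ and $M+1$ values of $\gamma$. For
each such pair and each $b$, the required $\alpha$ is a multiple of $1/(3M^2)$ in
$[0,1]$, so it is attained by some string $a$.

First we prove the lower bound. Consider an exact algorithm with $Q\le t^3$
queries, and write its acceptance probability as a polynomial, using $\pm1$
variables for the bits of the $y_l$. Average it over each $y_l$ with the parity
of $y_l$ fixed. This removes every monomial containing some but not all of the
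variables of a $y_l$. Then symmetrize, as in \cite{BBCMW01}, over the bits of
$a$, over the bits of $w$, and over the $M$ parities. We obtain a real polynomial
$p(\alpha,\omega,\gamma)$ of total degree at most $2Q$ and of degree at most
$2Q/t$ in $\gamma$. It lies in $[0,1]$ at every triple attained by a string,
whether or not Eq.\ (\ref{eq:promise}) holds. For $b=0,1$, the polynomial
\[
p\Big(\frac{1+b}3-t^2\omega\gamma,\ \omega,\ \gamma\Big)-b
\]
has degree at most $2t^3$ in each of $\omega$ and $\gamma$. It vanishes on a grid
with more than $2t^3$ values of each, so it vanishes identically.

Set $\omega=1$. It follows that $q(\gamma)=p(1/3,1,\gamma)$ satisfies $q(0)=0$
and $q(1/(3t^2))=1$. Its degree $m$ is at most $2Q/t\le2t^2$, and $|q|\le1$ at
$M+1$ equally spaced points from $-1$ to $1$. Since $M\ge2m^2$, Lemma
\ref{le:poly} (c) gives $|q|\le2$ on $[-1,1]$. By Bernstein's inequality,
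$|q'|\le3m$ on $[0,1/3]$. Hence $3t^2\le3m$, and $Q\ge tm/2\ge t^3/2$.

Next we prove the upper bound. Given $n$ inputs, we index their data by $i$ and
denote the average over $i$ by a bar. Let $\bar\omega=\sin^2\theta$ with
$0\le\theta\le\pi/2$. Let $\ket s$ be the uniform superposition of the $nM$ pairs
$(i,j)$, and let $W$ be the Grover iteration marking the pairs with $w_{ij}=1$
\cite{BHMT02}. Put $h=(t-1)/2$. Since $\bra sW^r\ket s=\cos2r\theta$, the function
\[
\lambda=\frac1t\sum_{r=-h}^h\cos2r\theta
\]
is in $\cA_h$. It satisfies $\sin t\theta=t\lambda\sin\theta$. Therefore each
marked pair has amplitude $t\lambda/\sqrt{nM}$ in $W^h\ket s$.

Let $\Delta$ be the diagonal operator with entries $w_{ij}\gamma_i$. It is the
average of $2M$ diagonal unitary operators, with entries $(-1)^{|y_{il}|}$ and
$-(-1)^{w_{ij}+|y_{il}|}$ for $l=1,\ldots,M$. Each of them costs at most $t+1$
queries. Consequently,
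\[
\bra sW^{-h}\Delta W^h\ket s=\lambda^2t^2\,\overline{\omega\gamma}
\]
is in $\cA_{2t}$. Since $\bar\alpha\in\cA_1$, Lemma \ref{le:amp} (a) shows that
\[
A_c=\tfrac13\lambda^2\big(\bar\alpha+t^2\,\overline{\omega\gamma}-c\big)
\in\cA_{2t}\qquad(c=1/3,\ 1/2).
\]
On the domain of $\dj_n\circ g$ we have $\sin\theta\le1/(2t)$, so
$\theta\le\pi/(4t)$ and $\lambda^2\ge1/2$. Moreover,
$\bar\alpha+t^2\overline{\omega\gamma}$ is $1/3$ if the answer is $1$, and is
$1/2$ if the answer is $0$. Thus $A_{1/2}$ vanishes when the answer is $0$ and
has modulus at least $1/36$ when it is $1$. The same holds for $A_{1/3}$ with the
answers exchanged. A constant number of runs of the two tests given by Lemma
\ref{le:amp} (c) is a zero-error algorithm with $O(t)$ queries.
\end{Proof}

So far we have asked which subroutines suit every caller. We next give a
necessary condition for a caller to accept every zero-error subroutine, even if
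only total subroutines are offered. A {\em certificate} of $f$ at $z$ is a set of
positions such that $f(y)=f(z)$ for all $y$ in the domain that agree with $z$
there. Let $C(f)$ be the maximum over $z$ of the least size of a certificate.
The subroutine below is a two-level AND-OR tree. Its zero-error algorithm is due
to Buhrman, Cleve, de Wolf, and Zalka \cite{BCWZ99}, and we recall it in the proof.

\begin{Theorem}\label{th:total}
For every nonconstant Boolean function $f$, with $c=C(f)$, there is a total
function $g$ on $c^3+1$ bits such that $Q_0(g)=O(c^2)$ and $Q_0(f\circ g)\ge c^3$.
\end{Theorem}

\begin{Proof}
An input of $g$ consists of a bit $\sigma$ and $c$ blocks $v_1,\ldots,v_c$ of
$c^2$ bits each. Let $g=\sigma$ if some block is all zero, and $g=1-\sigma$
otherwise.

To compute $g$, read $\sigma$ and treat the blocks in turn. Quantum search with
$O(c)$ queries finds a $1$ in a nonzero block with probability at least $1/2$.
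Repeat it until a $1$ is found, at most $c$ times. If none is found, read the
whole block, and stop if it is all zero. A nonzero block costs
$O(c)+2^{-c}c^2=O(c)$ expected queries. A zero block costs $O(c^2)$ and ends the
computation. Truncating at twice the bound on the expected cost gives
$Q_0(g)=O(c^2)$.

Now let $f$ have $n$ variables, and let $z$ be an input with no certificate of
size less than $c$. Suppose that $f\circ g$ has a zero-error algorithm with
$T<c^3$ queries, and fix $\sigma_i=z_i$ for all $i$. When all blocks $v_{ij}$ are
zero, the answer is $f(z)$. So some amplitude belonging to the output $f(z)$ is a
polynomial $p$ of degree at most $T$ with $p(0)\ne0$. It vanishes wherever the
answer is $1-f(z)$.

For $s\in\{0,1\}$, define a functional on the functions $\varphi$ of one block by
\[
\Lambda_s(\varphi)=\varphi(0)-s\sum_v(-1)^{|v|}\varphi(v).
\]
Note that $\Lambda_0$ evaluates only at $v=0$, and $\Lambda_1$ only at points
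$v\ne0$. For an $n\times c$ Boolean matrix $s$, let $r(s)$ be the result of
applying $\Lambda_{s_{ij}}$ to $p$ in each block $v_{ij}$. The alternating sum
over $k$ blocks annihilates polynomials of degree less than $kc^2$. Hence $r$ is
a multilinear polynomial of degree less than $c$, and $r(0)=p(0)\ne0$. Moreover,
let $B(s)$ be the set of all-one rows of $s$. Then $r(s)=0$ whenever flipping $z$
on $B(s)$ gives an input of $f$ with value $1-f(z)$.

By Lemma \ref{le:poly} (b), $r(s^*)\ne0$ for some $s^*$ with fewer than $c$ zeros.
The rows containing these zeros do not form a certificate at $z$. So there is a
set $B\subseteq B(s^*)$ such that flipping $z$ on $B$ gives the value $1-f(z)$.
Fix the rows in $B$ to be all one. Then $r$ vanishes whenever no other row is all
one. But a polynomial of degree less than $c$ that vanishes on
$\{0,1\}^c\setminus\{1^c\}$ also vanishes at $1^c$, because its alternating sum
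is zero. Applying this to the rows outside $B$ one at a time, we see that $r$
vanishes for all values of these rows. This contradicts $r(s^*)\ne0$.
\end{Proof}

Chiruvella et al.\ \cite{CKMPS26} constructed, for infinitely many $N$, a total
function $f$ on $N$ bits with sensitivity $N$ and $Q_E(f)=N^{2/3+o(1)}$.
Sensitivity $N$ means that at some input every single bit flip changes the value,
so $C(f)=N$. Theorem \ref{th:total} gives the following.

\begin{Corollary}
For infinitely many $N$ there are total Boolean functions $f$ and $g$ with
$Q_0(f)Q_0(g)\le N^{8/3+o(1)}$ and $Q_0(f\circ g)\ge N^3$.
\end{Corollary}

\section{Non-robustness of zero-error complexity classes}

We use oracle QTMs and the classes $\EQP^A$ and $\ZQP^A$ as in \cite{NO01}.
For the lower bounds we need only two properties of the model. There are
countably many machines with polynomial time bounds. Also, on a fixed input, a
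machine running for $T$ steps is a $T$-query algorithm on the oracle strings of
length at most $T$, even when query states and non-query states superpose.

We first state Theorem \ref{th:main} for QTMs. Let $p$ be a polynomial, and for
each $\ell\ge1$ let $g_\ell$ be a nonconstant Boolean function on $2^{p(\ell)}$
bits. Call a language $A$ {\em admissible} if, for each string $y$ of length
$\ell\ge1$, the bits $A(y,i)$ with $i\in\{0,1\}^{p(\ell)}$ form an input $x_y$ in
the domain of $g_\ell$. Let $L(A)$ be the set of those $y$ with $g_\ell(x_y)=1$.
Since the family $(g_\ell)$ need not be computable, we also give the machines a
length-preserving unitary oracle $U$ and its inverse, independent of $A$.

\begin{Theorem}\label{th:low}
The following conditions are equivalent.

{\rm (a)} $Q_E(g_\ell)$ is bounded by a polynomial in $\ell$.

{\rm (b)} For some $U$, we have $L(A)\in\EQP^{A,U}$ for all admissible $A$.

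{\rm (c)} For some $U$, we have $\ZQP^{L(A),A,U}=\ZQP^{A,U}$ for all admissible $A$.
\end{Theorem}

\begin{Proof}
Assume (a). At each step, the state of a $T$-query algorithm on $N$ bits is a
vector-valued polynomial of degree at most $T$. Its values therefore span at most
$(N+1)^T$ dimensions. Since $\dim\cK=3N$, a workspace of dimension
$3N(T+1)(N+1)^T$ suffices. So the exact algorithm for $g_\ell$ needs only
polynomially many qubits. Let $U$ apply its operator $V_j$ when given $\ell$, $j$,
and these qubits. This proves (b).

Assume (b). Replace each query to $L(A)$ by computing the answer, copying it, and
uncomputing, with all paths padded to the same length as in the subroutine theorem
\cite[Theorem 3.4]{NO01}. This proves (c).

Finally, suppose that (a) fails, and fix any $U$. Consider the admissible $A$ for
which, at each length $\ell$, the $2^\ell$ values $g_\ell(x_y)$ are all zero or
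balanced. The set of strings $1^\ell$ for which they are all zero is in
$\EQP^{L(A)}$. By Theorem \ref{th:main}, $Q_0(\dj_{2^\ell}\circ g_\ell)$ exceeds
any given polynomial for infinitely many $\ell$. For each polynomial time machine
in turn, choose an unused $\ell$ at which this complexity exceeds the running
time. Fix the inputs $x_y$ at all other lengths that the machine can reach from
$1^\ell$. Then choose the inputs at length $\ell$ so that the machine fails to
give the right answer with zero error. The resulting $A$ violates (c).
\end{Proof}

We now turn to the hierarchy. Let $\ZQP_1^A=\ZQP^A$, and let $\ZQP_{k+1}^A$ be
the union of the classes $\ZQP^L$ over $L\in\ZQP_k^A$. Its query analog is defined
as follows, for functions on a set $D\subseteq\{0,1\}^N$ and for $T\ge1$.
A {\em $(0,T)$-algorithm} is a deterministic decision tree of depth at most $T$.
A {\em $(1,T)$-algorithm} is a zero-error algorithm with $T$ queries. For
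$k\ge1$, a {\em $(k+1,T)$-algorithm} is a zero-error algorithm with $T$ queries
to a string $(F_1(x),\ldots,F_r(x))$, where $r$ is arbitrary and each
$F_j:D\to\{0,1\}$ has a $(k,T)$-algorithm. It is {\em exact on top} if its
outermost algorithm is exact.

We shall remove the levels of such an algorithm from the bottom, by turning the
lowest ones into decision trees. The next lemma is the maximal monomial argument
of Nisan and Smolensky, as refined by Midrij\=anis \cite{Mid05}. We include the
proof because we need it when the algorithm may always give up on some inputs.

\begin{Lemma}\label{le:tree}
Let a $T$-query algorithm output $0$ and $1$ with probabilities $p_0(x)$ and
$p_1(x)$. If $p_0p_1=0$ on all of $\{0,1\}^N$, there is a decision tree of depth
at most $64T^3$ that outputs $b$ whenever $p_b(x)\ge1/2$.
\end{Lemma}

\begin{Proof}
Write $x^B$ for $x$ flipped on $B$. Suppose that $p_1(x)\ge1/2$ and that
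$p_1(x^{B_j})=0$ for disjoint sets $B_1,\ldots,B_r$. Let $q(i)$ be the average of
$p_1$ over the flips of $i$ of these sets. Then $q$ is a polynomial of degree at
most $2T$, with $q(0)\ge1/2$, $q(1)=0$, and $0\le q(i)\le1$ for $i=0,\ldots,r$.
By Lemma \ref{le:poly} (c), either $r<8T^2$ or $1/2\le16T^2/r$. So $r\le32T^2$,
as in \cite{NS94}.

The tree runs for at most $32T^2$ rounds. In each round it restricts $p_0$ by the
bits read so far and, if the result is nonconstant, reads the at most $2T$
variables of a monomial of maximal degree. It outputs $1$ if the final restriction
is the zero polynomial, and $0$ otherwise.

If $p_0(x)\ge1/2$, the output is clearly $0$. Let $p_1(x)\ge1/2$, so that
$p_0(x)=0$. A monomial of maximal degree survives when all other variables are
fixed as in $x$. So each nonconstant restriction gives a set $B$ of variables of
its chosen monomial with $p_0(x^B)\ne0$, and hence $p_1(x^B)=0$. Sets from
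different rounds are disjoint. If the final restriction were nonconstant, there
would be $32T^2+1$ such sets. It is therefore the constant $p_0(x)=0$.
\end{Proof}

For even $m$, let $H_m$ be the sampling function of Buhrman and de Wolf
\cite{BW03}. Its input has two halves $u_0,u_1\in\{0,1\}^m$, and its value is $b$
if $|u_b|\ge m/2$ and $u_{1-b}=0^m$. We put $G_m=H_m\circ\dj_m$, reversing their
order of composition, and write $G_m^k$ for the $k$-fold composition.

Call a set of strings {\em $r$-full} if every assignment to at most $r$ positions
extends to a member of the set. The balanced strings of length $m$ are
$m/2$-full. So is $G_m^{-1}(b)$, for each $b$. Indeed, an assignment to $m/2$ bits
touches at most $m/2$ blocks of $\dj_m$. Complete these to balanced strings, set
the untouched blocks in half $b$ to $0^m$, and make the remaining blocks balanced.
It follows that the domains of $G_m^k$ for $k\ge1$, and of $\dj_m\circ G_m^k$ for
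$k\ge0$, are $m/2$-full.

\begin{Lemma}[level elimination lemma]\label{le:elim}
Let $f$ have an $m/2$-full domain, and let $m\ge8T$ and $k\ge1$. If $f\circ G_m$
has a $(k,T)$-algorithm, then $f$ has a $(k-1,128T^4)$-algorithm. For $k\ge2$,
exactness on top is preserved.
\end{Lemma}

\begin{Proof}
Substituting constants, variables, or negated variables for input bits preserves
$(k,T)$-algorithms. Encoding the bit $1$ by $0^m$ and the bit $0$ by
$1^{m/2}0^{m/2}$, we thus obtain a $(k,T)$-algorithm for $f\circ H_m$.

Consider any algorithm in its lowest level, with output probabilities $p_0$ and
$p_1$. The multilinear polynomial $q$ representing $p_0p_1$ has degree at most
$4T\le m/2$, and it vanishes on the domain of $f\circ H_m$. Call a monomial
{\em consistent} if it does not meet both halves of any block of $H_m$. We claim
that no consistent monomial occurs in $q$.

Given one of degree at most $m/2$, fullness provides an input $z$ of $f$ such that
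all its variables in block $i$ lie in half $z_i$, for every $i$. Set all halves
$1-z_i$ to zero. This does not change the coefficient of the monomial. Every
assignment to the remaining variables with at most $m/2$ zeros is in the domain
of $f\circ H_m$. By Lemma \ref{le:poly} (b), the restricted polynomial is zero.
This proves the claim.

Let $\iota$ encode each bit $0$ by $(1^m,0^m)$ and each bit $1$ by $(0^m,1^m)$.
Inconsistent monomials vanish on the range of $\iota$. Hence
$p_0(\iota(z))p_1(\iota(z))=0$ for {\em every} string $z$, inside or outside the
domain of $f$. Substituting $\iota(z)$ gives a $(k,T)$-algorithm for $f$. By Lemma
\ref{le:tree}, each function in its lowest level has a decision tree of depth at
most $64T^3$.

If $k=1$, we are done. Otherwise, each algorithm in the second level can answer
its own queries exactly, by running these trees and then uncomputing. It then
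makes at most $128T^4$ queries to $z$, and the lowest level is no longer needed.
\end{Proof}

Let $J_m$ be the function that is $0$ on $0^m$ and $1$ on the $m$-bit strings of
weight at least $m/2$. Put $T_0=T$ and $T_{j+1}=128T_j^4$. For fixed $k$, the
number $T_k$ is a polynomial in $T$.

\begin{Lemma}\label{le:sep}
Let $k\ge1$, and let $m\ge8T_k$ be even.

{\rm (a)} $\dj_m\circ G_m^k$ has no $(k,T)$-algorithm.

{\rm (b)} $G_m^{k+1}$ has no $(k+1,T)$-algorithm that is exact on top.

{\rm (c)} $J_m$ has no $(k,T)$-algorithm.
\end{Lemma}

\begin{Proof}
(a) Applying Lemma \ref{le:elim} $k$ times would give a decision tree for $\dj_m$
of depth at most $m/8$. The bits it reads on $0^m$ extend to a balanced string,
a contradiction.

(b) In the same way we would obtain an exact $T_k$-query algorithm for $G_m$, and
hence for $H_m$. Its acceptance probability $p(u_0,u_1)$ has degree at most $m/2$.
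By Lemma \ref{le:poly} (b), both $p(u_0,0^m)$ and $p(0^m,u_1)-1$ vanish
identically. This is impossible at $u_0=u_1=0^m$.

(c) For an algorithm in the lowest level, $p_0p_1$ has degree at most $m/2$ and
vanishes on all strings with at most $m/2$ zeros. So it vanishes everywhere, and
Lemma \ref{le:tree} applies directly. Removing $k$ levels as above would give a
decision tree for $J_m$ of depth at most $m/8$. The bits it reads on $0^m$ extend
to a string of weight $m/2$, a contradiction.
\end{Proof}

In the final theorem, the first strict inclusion for $k=1$ is the separation of
Buhrman and de Wolf \cite{BW03}.

\begin{Theorem}\label{th:hier}
There is a language $A$ such that, for every $k\ge1$,
\[
\ZQP_k^A\subsetneq\EQP^{\ZQP_k^A}\subsetneq\ZQP_{k+1}^A
\qquad\text{and}\qquad\RP^A\not\subseteq\bigcup_{j\ge1}\ZQP_j^A .
\]
\end{Theorem}

\begin{Proof}
The inclusions are immediate, so we prove the separations. Enumerate by an index
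$e$ the families $(\dj_m\circ G_m^k)_m$ and $(G_m^{k+1})_m$ for $k\ge1$, and the
family $(J_m)_m$. For each $e$ and each $\ell\ge1$, reserve a {\em region} of
oracle strings $1^e01^\ell0w$ to hold one input of the $e$-th family with
$m=2^\ell$. Here $w$ is the address of a bit, and has length $O(\ell)$ for fixed
$e$. Each region will hold an input in the domain of its function, and no other
string will be in $A$. Let $L_e$ be the set of strings $1^\ell$ for which region
$(e,\ell)$ has value $1$.

We first locate $L_e$. The function $G_m$ has a zero-error algorithm with two
queries and running time polynomial in $\ell$. It chooses a random block in each
half, evaluates $\dj_m$ exactly on both, and outputs $b$ if the block in half $b$
has value $1$. By induction on $j$, the addresses of the subtrees $G_m^j$ with
value $1$ form a language in $\ZQP_j^A$. Thus $L_e\in\ZQP_{k+1}^A$ for the family
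$G_m^{k+1}$, and $L_e\in\EQP^{\ZQP_k^A}$ for the family $\dj_m\circ G_m^k$. For
the family $J_m$, reading one random bit shows that $L_e\in\RP^A$.

Next we choose the contents of the regions in stages. A {\em requirement} consists
of an index $e$ and a chain $M_1,\ldots,M_r$ of polynomial time oracle QTMs. The
machine $M_1$ queries $A$, and each later machine queries the language of its
predecessor. We take $r=k$ for $\dj_m\circ G_m^k$, $r=k+1$ for $G_m^{k+1}$, and
every $r\ge1$ for $J_m$. All machines are supposed to have zero error, and in the
second case $M_r$ is supposed to be exact. The requirement is met if some machine
violates its condition or $M_r$ does not decide $L_e$. There are countably many
requirements, and each stage meets one by fixing finitely many regions.

Given a requirement and a length $\ell$, put $n_r=\ell$. Let $n_{j-1}\ge n_j$ be a
polynomial bound on the running time of $M_j$ on inputs of length at most $n_j$.
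Then $T=n_0$ is a polynomial in $\ell$. Choose $\ell$ such that region $(e,\ell)$
is still free and $2^\ell\ge8T_r$. Fix all other free regions containing a string
of length at most $T$.

Suppose that, for every allowed content of region $(e,\ell)$, each $M_j$ satisfied
its condition on all inputs of length at most $n_j$, and $M_r$ answered correctly
on $1^\ell$. Regard the answers of $M_j$ on these inputs as functions of the
content. By induction on $j$, they would have $(j,T)$-algorithms. For $j=r$ this
contradicts Lemma \ref{le:sep}. So some content meets the requirement, and we fix
it. The failure depends only on oracle strings of length at most $T$, so later
stages preserve it. Filling the remaining regions with arbitrary allowed inputs
completes the construction.
\end{Proof}

\end{document}
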